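\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\title{The rho-pi puzzle as a universal sign reversal of the strong amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the five well-measured, isospin-allowed vector--pseudoscalar channels, the ratio of the $\psi(3686)$ and $J/\psi$ branching ratios ranges from $0.17\%$ to $4.2\%$, against an expectation of $13\%$. We show that one real number accounts for this pattern. Letting both charmonia mix with the vector glueball, we derive a relation between the two branching ratios and the $e^+e^-$ continuum cross section which needs no SU(3) symmetry. Its only parameter is the factor $z$ by which the strong amplitude changes relative to the electromagnetic one. The five channels agree on $z=-0.291\pm0.024$, and the nine $\psi(3686)$ branching ratios are described with $\chi^2/\mathrm{d.o.f.}=6.4/8$. The most recent chiral fit has $6.7/6$ with three parameters and does not connect the two charmonia. A positive $z$ is excluded by more than $5\sigma$ for arbitrary phases. The strange channels alone predict $\mathcal B(\psi(3686)\to\rho\pi)=(3.1\pm1.0)\times10^{-5}$, where $(3.2\pm1.2)\times10^{-5}$ is measured. We also give the consequences for the glueball.
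\end{abstract}

\section{Introduction}
\noindent
The $J/\psi$ and the $\psi(3686)$ turn into light hadrons or lepton pairs when their charm quarks annihilate. Both kinds of amplitude carry one factor of the wave function at the origin. For a light final state $h$ one therefore expects the ``13\% rule'' \cite{AP,PDG},
\begin{equation}
Q_h\equiv\frac{\mathcal B(\psi(3686)\to h)}{\mathcal B(J/\psi\to h)}\approx
\frac{\mathcal B(\psi(3686)\to e^+e^-)}{\mathcal B(J/\psi\to e^+e^-)}=13.3\%.
\end{equation}
The vector--pseudoscalar ($VP$) channels fall short of this by very different amounts. For example, $Q_{\rho\pi}=(0.17\pm0.06)\%$ while $Q_{\phi\eta}=(4.2\pm0.5)\%$. This is the $\rho\pi$ puzzle, reviewed in \cite{review}.

Mixing with a vector glueball has been invoked both for the $J/\psi$ \cite{HS,BLT} and for the $\psi(3686)$ \cite{SuzukiG}. Vereijken \cite{V} fitted the second option with one parameter. That fit gives the right order of magnitude for $\rho\pi$, but has a reduced $\chi^2$ of 18 and two degenerate minima. Vereijken and Giacosa \cite{VG} then added electromagnetic terms and fitted the two states separately. They obtained $\chi^2/\mathrm{d.o.f.}=6.71/6$ for the $\psi(3686)$ with three parameters, and $9.87/5$ for the $J/\psi$ with six more. They concluded that the $J/\psi$ needs flavor-breaking and electromagnetic terms which the $\psi(3686)$ does not.

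It has long been recognized that a reduced strong amplitude can interfere strongly with the one-photon amplitude in $\psi(3686)$ decays \cite{CB,SuzukiE,ZLC,Yan}, and that the continuum matters at this resonance \cite{WYM}. A change of relative sign is also contained in the fits of \cite{VG}: dividing their ratio of leading strong couplings by their ratio of photon couplings gives $-0.32$ or $-0.29$.

What we add is that a single such factor applies to the \emph{entire} strong amplitude in every well-measured channel, so that no term peculiar to either state is needed. This becomes visible when the one-photon amplitudes are taken from measured cross sections instead of a flavor model. Every result below follows by elementary arithmetic from the quoted inputs.

\section{Model setup}
\noindent
Let $\psi_1=J/\psi$ and $\psi_2=\psi(3686)$ have squared masses $s_n=M_n^2$, and let the glueball $\mathcal O$ have squared mass $s_{\mathcal O}$. We make three assumptions.
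\begin{enumerate}
\item[(i)] All annihilation couplings of the state $c\bar c(nS)$ are proportional to one constant $f_n$, essentially the wave function at the origin. The coupling to the photon is $f_n$, the direct strong coupling to $h$ is $f_na_h$, and the entry of the squared-mass matrix connecting it to $\mathcal O$ is $f_n\mu$.
\item[(ii)] Among the $VP$ channels, the glueball couplings $o_h$ are proportional to the $a_h$. This holds in \cite{V}, where both come from the same operator. The $a_h$ conserve isospin and are otherwise arbitrary.
\item[(iii)] All $VP$ vertices fall with energy like the $\gamma^*VP$ form factor, for which we take the QCD counting rule $s^{-2}$ \cite{BL,CZ}.
\end{enumerate}
To first order in $\mu$, the physical states are
\begin{equation}
|\psi_n\rangle=|c\bar c(nS)\rangle+\theta_n|\mathcal O\rangle,\qquad
\theta_n=\frac{\mu f_n}{s_n-s_{\mathcal O}},
\end{equation}
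as in the pole model of \cite{HS}. Their strong couplings are $f_n[a_h+\mu o_h/(s_n-s_{\mathcal O})]$, and their photon couplings are unchanged.

A form factor $F_h$ gives $\sigma(e^+e^-\to h)/\sigma_{\mu\mu}=|F_h|^2k_h^3/\sqrt s$, where $k_h(s)$ is the meson momentum and $\sigma_{\mu\mu}=4\pi\alpha^2/3s$. The same expression is the ratio of the one-photon width of a resonance into $h$ to its leptonic width. Since $f_n$ cancels in ratios to the leptonic width, we have
\begin{equation}
\frac{\sigma(e^+e^-\to\gamma^*\to h)}{\sigma_{\mu\mu}}=N_h(s)|e_h|^2,\qquad
\frac{\mathcal B(\psi_n\to h)}{\mathcal B(\psi_n\to e^+e^-)}=N_h(s_n)\,|e_h+G_h(s_n)|^2 .
\label{rates}
\end{equation}
Here $N_h\propto k_h^3s^{-9/2}$, the constant $e_h$ is the one-photon amplitude, and the strong amplitude is
\begin{equation}
G_h(s)=d_h+\frac{p_h}{s-s_{\mathcal O}},\qquad \frac{p_h}{d_h}=\frac{\mu o_h}{a_h}.
\label{pole}
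\end{equation}
By (ii), $p_h/d_h$ does not depend on $h$. Writing $g_h=G_h(s_1)$, it follows that
\begin{equation}
G_h(s_2)=z\,g_h
\label{universal}
\end{equation}
with the same $z$ in all channels. Without mixing, $z=1$. Isospin sets $g_h=0$ for $\omega\pi^0$, $\rho\eta$ and $\rho\eta'$.

We normalize the amplitudes by $N_h(s_2)\,\mathcal B(\psi_2\to e^+e^-)=10^{-5}$. If the continuum cross section $\sigma_h$ is measured at $s=s_c$, then \eqref{rates} gives three observables per channel:
\begin{align}
X_h&\equiv|g_h+e_h|^2=10^5\,q_h\,\mathcal B(\psi_1\to h), &
q_h&=0.133\,\frac{k_h^3(s_2)}{k_h^3(s_1)}\Big(\frac{s_1}{s_2}\Big)^{9/2},\nonumber\\
C_h&\equiv|e_h|^2=c_h\,\sigma_h, &
c_h&=\frac{10^5\,\mathcal B(\psi_2\to e^+e^-)}{\sigma_{\mu\mu}(s_c)}\frac{k_h^3(s_2)}{k_h^3(s_c)}\Big(\frac{s_c}{s_2}\Big)^{9/2},\label{XYC}\\
Y_h&\equiv|zg_h+e_h|^2=10^5\,\mathcal B(\psi_2\to h).\nonumber
\end{align}
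The unknown flavor structure is eliminated by the identity
\begin{equation}
zg_h+e_h=z\,(g_h+e_h)+(1-z)\,e_h .
\label{identity}
\end{equation}
Put $x_h=\sqrt{X_h}$ and $y_h=\sqrt{Y_h}$. For real amplitudes, as used in \cite{V,VG}, we may choose $g_h+e_h=x_h$. The relation that replaces the 13\% rule is then
\begin{equation}
Y_h=\big[\,z\,x_h+(1-z)\,e_h\,\big]^2,\qquad e_h=\pm\sqrt{C_h}.
\label{main}
\end{equation}
It reduces to $Y_h=C_h$ when $g_h=0$. Every other channel determines $z$ up to a choice of root:
\begin{equation}
z_h^\pm=\frac{\pm y_h-e_h}{x_h-e_h},\qquad
\delta z_h=\frac{\sqrt{\delta y_h^2+z_h^2\,\delta x_h^2+(1-z_h)^2\,\delta e_h^2}}{x_h-e_h}.
\label{roots}
\end{equation}

Two further consequences hold for arbitrary phases of $g_h$ and $e_h$. First, the triangle inequality applied to \eqref{identity} gives
\begin{equation}
|z|\,x_h-|1-z|\,|e_h|\;\le\; y_h\;\le\;|z|\,x_h+|1-z|\,|e_h| .
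\label{triangle}
\end{equation}
Second, for real $z$ the interference term cancels in $Y_h-zX_h=(1-z)(C_h-z|g_h|^2)$. Isospin makes $|g_h|$ equal in the two $K^*\bar K$ modes. Denoting the neutral minus the charged mode by $\Delta$, we obtain the sum rule
\begin{equation}
z=\frac{\Delta Y-\Delta C}{\Delta X-\Delta C}.
\label{sumrule}
\end{equation}

Finally, the measured continuum contains tails of the $\psi_n$ and of the glueball. By (ii), their strong decays replace $e_h$ by $\tilde e_h=e_h+\epsilon g_h$ with a common $\epsilon$. Define
\begin{equation}
\tilde g_h=(1-\epsilon)g_h,\qquad \tilde z=\frac{z-\epsilon}{1-\epsilon}.
\label{tails}
\end{equation}
Then $\tilde g_h+\tilde e_h=g_h+e_h$ and $\tilde z\tilde g_h+\tilde e_h=zg_h+e_h$. These tails therefore shift $z$ but leave the form of all the relations intact.

\section{Analysis and results}
\noindent
We use the branching ratios of \cite{PDG} as listed in \cite{VG}, so that the fits can be compared.\footnote{For this reason we do not include the new branching ratios of \cite{BESK,BESrhoeta}. The second of these concerns $\rho\eta$, which does not depend on $z$. Published branching ratios are taken at face value. Their correction for interference with the continuum \cite{CK} vanishes for real amplitudes. We also neglect vacuum polarization in $\sigma_h$, an effect of a few percent.} As in \cite{VG}, an asymmetric error is replaced by its larger side. The cross sections are those of CLEO at $\sqrt{s_c}=3.773$ GeV \cite{CLEO}, where $\sigma_{\mu\mu}=6.10$ nb, and we take $\mathcal B(\psi_2\to e^+e^-)=7.94\times10^{-3}$. Errors are treated as uncorrelated. The inputs are collected in table \ref{inputs}.

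\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Channel & $10^3\,\mathcal B(J/\psi)$ & $\sigma_h$ (pb) & $q_h$ (\%) & $c_h$ (pb$^{-1}$) & $X_h$ & $C_h$ & $Y_h$\\
\hline\hline
$\rho\pi$ & 18.8(1.2) & 4.40(58) & 4.971 & 0.1487 & 93.5(6.0) & 0.654(87) & 3.2(1.2)\\
$K^{*+}K^-$ & 6.0(1.0) & 0.00(37) & 5.241 & 0.1479 & 31.4(5.2) & 0.000(55) & 2.9(4)\\
$K^{*0}\bar K^0$ & 4.2(4) & 23.5(3.3) & 5.250 & 0.1479 & 22.05(2.10) & 3.47(49) & 10.9(2.0)\\
$\phi\eta$ & 0.74(6) & 4.50(71) & 5.462 & 0.1473 & 4.04(33) & 0.663(104) & 3.10(31)\\
$\phi\eta'$ & 0.46(5) & 2.50(1.55) & 6.168 & 0.1456 & 2.84(31) & 0.364(226) & 1.54(20)\\
$\omega\eta$ & 1.74(20) & 0.40(22) & 5.166 & 0.1481 & 8.99(1.03) & 0.059(33) & $<1.1$\\
$\omega\eta'$ & 0.189(18) & 0.6(1.0) & 5.670 & 0.1468 & 1.07(10) & 0.09(15) & 3.2(2.5)\\
\hline
$\omega\pi^0$ & 0.45(5) & 14.6(1.6) & 4.976 & 0.1487 & 2.24(25) & 2.17(24) & 2.1(6)\\
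$\rho\eta$ & 0.193(23) & 10.30(1.12) & 5.158 & 0.1481 & 0.995(119) & 1.53(17) & 2.2(6)\\
$\rho\eta'$ & 0.081(8) & 3.7(1.1) & 5.657 & 0.1468 & 0.458(45) & 0.54(16) & 1.9(1.7)\\
\hline
\end{tabular}
\caption{Data and the observables \eqref{XYC}. Charge conjugates are included. The limit $\sigma_{K^{*+}K^-}<0.6$ pb is entered as $0\pm0.37$ pb. The $\rho\eta'$ cross section is obtained from the form factor quoted in \cite{CLEO}.}
\label{inputs}
\end{table}

We begin with the sign of $z$, which needs no assumption on the phases of $g_h$ and $e_h$. For $z>1$, \eqref{triangle} would require $y_{\rho\pi}\ge x_{\rho\pi}$, which is far from true. For $0\le z\le1$, its lower bound for $\rho\pi$ and its upper bound for $\phi\eta$ give
\begin{equation}
z\le\frac{y+|e|}{x+|e|}\bigg|_{\rho\pi}=0.248\pm0.033,\qquad
z\ge\frac{y-|e|}{x-|e|}\bigg|_{\phi\eta}=0.79\pm0.09 .
\end{equation}
These conflict by more than $5\sigma$, so a positive $z$ is excluded. The two minima of \cite{V} correspond to the two signs of $z$. Only the branch on which the glueball term overshoots the direct term survives.

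For complex $z$ with $\mathrm{Re}\,z\ge0$ we have $|1-z|\le\sqrt{1+|z|^2}$. The same two bounds then give $|z|\le0.272\pm0.037$ and $|z|\ge0.435\pm0.050$. The whole right half-plane is thus disfavored at $2.6\sigma$.

To use \eqref{main} we need the signs of the $e_h$. For connected quark diagrams, $e_h/g_h$ is proportional to the summed charges of the two quark flavors involved. This sum is $+1/3$ for $\rho\pi$ and $\omega\eta^{(\prime)}$, and $-2/3$ for $K^{*0}\bar K^0$ and $\phi\eta^{(\prime)}$. We assume that disconnected diagrams do not reverse these signs.

The overall sign has been measured in BESIII scans of the $J/\psi$. The relative phase of $g_h$ and $e_h$ lies in $[133^\circ,228^\circ]$ for $\phi\eta$ \cite{BESphi}. It is about $150^\circ$ for $K^{*0}\bar K^0$ and is compatible with $180^\circ$ for $K^{*+}K^-$ \cite{BESK}, where $e_h$ is close to zero. We therefore take $e_h\le0$ in the four strange channels and $e_h>0$ in the nonstrange ones.

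\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Channel & $Q_h$ (\%) & $x_h$ & $y_h$ & $e_h$ & $z_h^+$ & $z_h^-$\\
\hline\hline
$\rho\pi$ & 0.17 & 9.67(31) & 1.789(335) & $+0.809(54)$ & 0.11(4) & $-0.293(40)$\\
$K^{*+}K^-$ & 0.48 & 5.60(46) & 1.703(117) & $0.000(235)$ & 0.30(4) & $-0.304(64)$\\
$K^{*0}\bar K^0$ & 2.6 & 4.70(22) & 3.302(303) & $-1.863(132)$ & 0.79(5) & $-0.219(53)$\\
$\phi\eta$ & 4.2 & 2.010(82) & 1.761(88) & $-0.814(64)$ & 0.91(4) & $-0.335(45)$\\
$\phi\eta'$ & 3.3 & 1.685(92) & 1.241(81) & $-0.603(187)$ & 0.81(5) & $-0.279(111)$\\
\hline
\end{tabular}
\caption{The roots \eqref{roots} in the five well-measured channels. For $K^{*+}K^-$ we use $\delta e_h=\sqrt{\delta C_h}$.}
\label{ztable}
\end{table}

Table \ref{ztable} contains the main result. The values of $Q_h$ span a factor of 25 and the positive roots scatter widely, but the negative roots agree. Their weighted mean is
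\begin{equation}
z=-0.291\pm0.024,\qquad \chi^2/\mathrm{d.o.f.}=2.9/4 .
\end{equation}
Leaving out $\rho\pi$ gives $z=-0.290\pm0.029$. Inserted in \eqref{main}, this predicts
\begin{equation}
\mathcal B(\psi(3686)\to\rho\pi)=(3.1\pm1.0)\times10^{-5},
\end{equation}
in agreement with the measured $(3.2\pm1.2)\times10^{-5}$. The suppression relative to $13.3\%$ is a product of three factors: $0.37$ from the form factor and phase space, $z^2=0.084$, and $0.39$ from interference with the photon.

For the comparison with \cite{VG} we form a $\chi^2$ from the rates themselves. It includes the nine measured $Y_h$, together with the $X_h$ and $C_h$ needed to predict them. Each amplitude $x_h$ or $e_h$ comes with its own measurement, so there are $9-1=8$ degrees of freedom. Table \ref{fit} gives an explicit parameter point with $\chi^2=6.4$, which is an upper bound on the minimum. If all inputs are instead frozen at their central values and only the $\psi(3686)$ errors are counted, $z=-0.30$ gives $\chi^2/\mathrm{d.o.f.}=8.7/8$.

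\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Channel & $x_h$ & $e_h$ & $\chi^2$ share & $Y_h$, this work & $Y_h$, Ref.~\cite{VG} & $Y_h$, measured\\
\hline\hline
$\rho\pi$ & 9.67 & $0.81$ & 0.01 & 3.10 & 3.7 & 3.2(1.2)\\
$K^{*+}K^-$ & 5.60 & $-0.06$ & 0.00 & 2.89 & 2.63 & 2.9(4)\\
$K^{*0}\bar K^0$ & 4.64 & $-1.77$ & 1.82 & 13.17 & 12.1 & 10.9(2.0)\\
$\phi\eta$ & 2.03 & $-0.86$ & 1.09 & 2.88 & 3.17 & 3.10(31)\\
$\phi\eta'$ & 1.68 & $-0.59$ & 0.02 & 1.56 & 1.56 & 1.54(20)\\
$\omega\eta$ & 3.00 & $0.24$ & -- & 0.31 & 0.49 & $<1.1$\\
$\omega\eta'$ & 1.03 & $0.30$ & 1.64 & 0.01 & $<0.037$ & 3.2(2.5)\\
$\omega\pi^0$ & -- & $1.47$ & 0.01 & 2.16 & 2.15 & 2.1(6)\\
$\rho\eta$ & -- & $1.26$ & 1.16 & 1.59 & 1.07 & 2.2(6)\\
$\rho\eta'$ & -- & $0.74$ & 0.64 & 0.55 & 0.80 & 1.9(1.7)\\
\hline\hline
\multicolumn{4}{|c|}{Parameters fixed only by $\psi(3686)$ data} & 1 & 3 & \\
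\multicolumn{4}{|c|}{$\chi^2/\mathrm{d.o.f.}$} & $6.4/8=0.80$ & $6.71/6=1.12$ & \\
\hline
\end{tabular}
\caption{The $\psi(3686)$ branching ratios in units of $10^{-5}$ at $z=-0.29$. Each $\chi^2$ share is the sum of the squared pulls of $X_h$ (where used), $C_h$ and $Y_h$ with respect to table \ref{inputs}.}
\label{fit}
\end{table}

The inputs and assumptions can be checked in several ways.
\begin{itemize}
\item \emph{The $\phi\eta$ continuum.} CLEO attributed part of this cross section to the $\psi(3770)$ \cite{CLEO}, whereas we treat all of it as continuum. Our choice implies $|g/e|=1+x/|e|=3.5\pm0.2$ at the $J/\psi$. The BESIII scan finds $3.3\pm0.4$ \cite{BESphi}.
\item \emph{A second energy.} At 3.671 GeV, CLEO finds $8.0(1.9)$, $1.0(1.2)$, $23.5(5.5)$ and $2.1(1.9)$ pb for the first four channels of table \ref{ztable}. With $c_h\simeq0.120$ pb$^{-1}$, these give $z_h^-=-0.32(4)$, $-0.23(5)$, $-0.25(6)$ and $-0.50(14)$. The mean is $-0.28\pm0.03$.
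\item \emph{Phases.} The measured $K^{*0}\bar K^0$ phase is $2.8\sigma$ away from $180^\circ$ \cite{BESK}. Using $150^\circ$ in \eqref{XYC} gives $|g|=6.22$ and $|zg|=1.55$. This moves that channel to $z=-0.25$, closer to the mean.
\item \emph{Isospin.} We did not impose it on $K^*\bar K$, and find $g=5.6(5)$ and $6.6(3)$, which agree within $1.6\sigma$. The sum rule \eqref{sumrule}, which uses no sign assignments, gives $z=-0.35\pm0.23$.
\item \emph{Energy dependence.} Assumption (iii) requires $X_h=C_h$ when $g_h=0$. This holds for $\omega\pi^0$ and $\rho\eta'$, while $\rho\eta$ deviates by $2.6\sigma$. Adding these three $X_h$ to the fit gives $\chi^2/\mathrm{d.o.f.}=15.1/11$ and does not affect $z$. Replacing $s^{-2}$ by $s^{-1.8}$, which these channels slightly prefer, shifts each $z_h^-$ by about $0.02$ at most.
\end{itemize}

We now turn to the glueball. Subtracting \eqref{pole} at $s_1$ from \eqref{pole} at $s_2$ and using \eqref{universal} isolates the glueball term in each state:
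\begin{equation}
\frac{p_h}{s_2-s_{\mathcal O}}=-(1-z)\,\frac{s_{\mathcal O}-s_1}{s_2-s_1}\,g_h,\qquad
\frac{p_h}{s_1-s_{\mathcal O}}=-(1-z)\,\frac{s_{\mathcal O}-s_2}{s_2-s_1}\,g_h .
\label{parts}
\end{equation}
Quenched lattice calculations place the glueball near 3.8--4.0 GeV \cite{Chen,AT}. At 3.9 GeV the two terms are $-1.81g_h$ and $-0.52g_h$, and $d_h=1.52g_h$. A glueball that reverses the $\psi(3686)$ amplitude thus also cancels a third of the direct $J/\psi$ amplitude, so both mixings must be kept. The first term in \eqref{parts} is $\theta_2$ times the glueball decay amplitude, which gives
\begin{equation}
\theta_2^2\,\Gamma(\mathcal O\to h)=10^{-5}\,\Gamma_{\psi(3686)}\,(1-z)^2\Big(\frac{s_{\mathcal O}-s_1}{s_2-s_1}\Big)^2(x_h-e_h)^2 .
\label{width}
\end{equation}
The width is evaluated here at $s_2$. Continuing it to 3.9 GeV with a constant vertex or an $s^{-2}$ vertex changes it by roughly $\pm25\%$. The results are listed in table \ref{glue}.

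\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Decay mode & $\rho\pi$ & $K^*\bar K$ & $\phi\eta$ & $\phi\eta'$ & $\omega\eta$ & $\omega\eta'$\\
\hline\hline
$\theta_2^2\,\Gamma$ (keV) & 0.76 & 0.72 & 0.077 & 0.050 & 0.073 & 0.005\\
$\Gamma$ at $|\theta_2|=1^\circ$ (MeV) & 2.5 & 2.4 & 0.25 & 0.17 & 0.24 & 0.02\\
\hline
\end{tabular}
\caption{Glueball partial widths from \eqref{width}, for a mass of 3.9 GeV and $\Gamma_{\psi(3686)}=293$ keV.}
\label{glue}
\end{table}

The sign of $z$ also restricts the original proposal \cite{HS,BLT}, in which $VP$ decays proceed entirely through a narrow glueball. With $d_h=0$ we have $z=(s_1-s_{\mathcal O})/(s_2-s_{\mathcal O})$, which is negative only for $s_1<s_{\mathcal O}<s_2$. Such a glueball must therefore lie between the two charmonia, below the quenched lattice range. Under assumption (iii) its mass would be 3.24 GeV.

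\section{Discussion}
\noindent
Within present errors, the strong $VP$ amplitudes of the two charmonia have the same flavor structure. This differs from the conclusion of \cite{VG}, and the likely reason is the one-photon amplitude. The flavor structure used there gives a ratio of 4 between the neutral and charged $K^*\bar K$ continuum cross sections, while CLEO finds 23.5 pb against less than 0.6 pb. With the measured values, the strong $K^*\bar K$ and $\rho\pi$ couplings of the $J/\psi$, per charge state and with phase space removed, have the nearly symmetric ratio $0.93\pm0.05$.

The result has clear limits. We use the $J/\psi$ rates and the continuum as input, and do not explain their flavor pattern. The signs of $e_h$ in $\rho\pi$ and $\phi\eta'$ matter for table \ref{ztable}, and they come from a quark-charge argument and not from a scan. The factor $z$ cannot extend to all final states, because the inclusive three-gluon rate of the $\psi(3686)$ is not suppressed \cite{PDG}. For that reason we give no total glueball width. We have also treated the glueball as narrow, and a sizable width would in general make $z$ complex. Above all, the data support \eqref{universal} without identifying its origin. Any mechanism that rescales the strong $VP$ amplitudes uniformly leads to \eqref{main}.

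Relation \eqref{universal} can be tested directly. In each channel, the relative phase of the strong and electromagnetic amplitudes at the $\psi(3686)$ must differ by $180^\circ$ from that at the $J/\psi$. A scan of the $\psi(3686)$ should find $zg_h/e_h\simeq+1.0$ for $K^{*0}\bar K^0$ and $\phi\eta$, and $\simeq-3.2$ for $\rho\pi$. We also predict $\mathcal B(\psi(3686)\to\omega\eta)=(3.1\pm1.3)\times10^{-6}$. The $\omega\eta'$ branching ratio should be at most a few times $10^{-6}$, well below its present central value.

The glueball interpretation can be tested away from the two resonances. By the argument leading to \eqref{tails}, its pole modifies the $e^+e^-\to VP$ amplitudes by relative amounts proportional to $g_h/e_h$. These are $+11$ for $\rho\pi$, $-3.5$ for $K^{*0}\bar K^0$ and $\phi\eta$, and zero for $\omega\pi^0$. The size of the signal does not depend on the unknown mixing angle. Keeping only the $2S$ admixture, $\Gamma_{ee}(\mathcal O)\simeq\theta_2^2\,\Gamma_{ee}(\psi_2)$, so \eqref{width} gives $\Gamma_{ee}\Gamma_{\rho\pi}\approx1.8$ keV$^2$. The resonant peak cross section is then
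\begin{equation}
\frac{12\pi\,\Gamma_{ee}\Gamma_{\rho\pi}}{s_{\mathcal O}\,\Gamma_{\mathcal O}^2}\approx0.17\ \mathrm{pb}\times\Big(\frac{100\ \mathrm{MeV}}{\Gamma_{\mathcal O}}\Big)^2,
\end{equation}
interfering with a continuum of about 3.4 pb. This is only an order-of-magnitude estimate, since other charmonia also contribute to $\Gamma_{ee}(\mathcal O)$. It indicates that a scan of $e^+e^-\to\rho\pi$ between 3.8 and 4.0 GeV could see distortions of tens of percent if a glueball of such a width causes the sign reversal.

\end{document}
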